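\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}

\title[Irreducible $Y_{N_1,N_2,N_3}$--modules]
{Irreducible modules for the corner vertex algebras $Y_{N_1,N_2,N_3}$
at irrational coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

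\begin{document}

\begin{abstract}
Let $Y_{N_1,N_2,N_3}$ be the corner vertex algebra generated by the
Miura operator in $N_1+N_2+N_3$ free bosons. For all labels and every
irrational coupling, we prove that each irreducible $\mathbb N$-graded
$Y_{N_1,N_2,N_3}$--module is a subquotient of a Fock module. The
highest weights are therefore exactly those proposed by Proch\'azka and
Rap\v c\'ak. Modulo its nilradical, Zhu's algebra is an algebra of
deformed power sums in three sets of variables.

At the corresponding parameters, we also determine the annihilator of
every irreducible highest weight module for the universal algebra
$\W_{1+\infty}$. The proofs use no formulas for null vectors. They rest
on a translation principle which holds for all quotients of
$\W_{1+\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $h_1+h_2+h_3=0$ with $h_3=1$, and put $\ell=-h_1h_2$. We assume
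throughout that the coupling $\Psi=-h_2/h_1$ is irrational, that is,
\[
 h_1\in\C\setminus\mathbb Q .
\]
For a \emph{colour} $a\in\{1,2,3\}$, let $\pi_a$ be the Heisenberg
vertex algebra generated by a field $b$ with
$b(z)b(w)\sim(\ell/h_a)(z-w)^{-2}$. Regard $\pi_a$ as the commutative
differential algebra $\C[b,\partial b,\dots]$, and form the
pseudo-differential operator
\[
 R_a=\sum_{k\ge0}\binom{h_a}{k}B_k\,\partial^{h_a-k},
 \qquad B_k=(\partial+b)^k\cdot1 .
\]
Formally, $R_a=e^{-\phi}\partial^{h_a}e^{\phi}$ with $\partial\phi=b$.
In particular, $R_3=\partial+b$.

Let $\bN=(N_1,N_2,N_3)\in\mathbb N^3$, and let $\ba=(a_1,\dots,a_N)$ be
a sequence in which the colour $a$ occurs $N_a$ times. The \emph{corner
vertex algebra} $Y_\bN$ is the vertex subalgebra of
$\pi_\ba=\pi_{a_1}\otimes\dots\otimes\pi_{a_N}$ generated by the
coefficients of the Miura operator $R_{a_1}\cdots R_{a_N}$.
Up to isomorphism it depends only on $\bN$.

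Corner vertex algebras were introduced by Gaiotto and Rap\v c\'ak
\cite{GR1}. The definition above is that of Proch\'azka and
Rap\v c\'ak \cite{PR}, up to normalization. See \cite{BFM,RSYZ} for
related constructions. The algebra $Y_\bN$ is a quotient
$\W^\nu/I_\bN$, where $\W^\nu$ is the universal two-parameter algebra
$\W_{1+\infty}$ and $\nu=N_1h_1+N_2h_2+N_3h_3$.

\subsection*{Classification of irreducible $Y_\bN$--modules}
The irreducible $\mathbb N$-graded $\W^\nu$--modules are the highest
weight modules $L(\psi)$, where $\psi(s)=1+\nu s^{-1}+\cdots$ is an
arbitrary formal series. The highest weights of the Fock modules of
$\pi_\ba$ form the set
\[
 \X_\bN=\Bigl\{\ \prod_{i=1}^N\frac{s-q_i}{s-q_i-h_{a_i}}
 \ \Bigm|\ q_1,\dots,q_N\in\C\Bigr\}.
\]
Proch\'azka and Rap\v c\'ak \cite{PR} proposed that the variety of
highest weights of $Y_\bN$ has dimension $N$ and is parametrized by
these products. The difficulty is to exclude further modules. Our main
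result does so.

\begin{theorem}\label{thm:main}
For every $\bN$, the modules $L(\psi)$ with $\psi\in\X_\bN$ form a
complete list of pairwise non-isomorphic irreducible
$\mathbb N$-graded $Y_\bN$--modules. In particular, every such module
is a subquotient of a Fock module of $\pi_\ba$.
\end{theorem}

\subsection*{Zhu's algebra $A(Y_\bN)$}
Let $\Lambda_\bN\subset\C[q_1,\dots,q_N]$ be the subalgebra generated by
\[
 \sum_{i=1}^N\bigl((q_i+h_{a_i})^k-q_i^k\bigr),\qquad k\ge1 .
\]
For two colours, these are inhomogeneous versions of the deformed
Newton sums of \cite{SV}.

\begin{theorem}\label{thm:zhu}
Zhu's algebra $A(Y_\bN)$ is commutative, and its quotient by the
nilradical is isomorphic to $\Lambda_\bN$. Every character of
$\Lambda_\bN$ is the evaluation at a point of $\C^N$.
\end{theorem}

\subsection*{Annihilators of irreducible $\W^\nu$--modules}
Put $\delta=(1,1,1)$. For fixed $\nu$, the possible labels differ by
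multiples of $\delta$, and $\X_\bN\subset\X_{\bN+\delta}$. Hence, if
$\psi$ lies in one of the sets $\X_\bN$, there is a smallest such
$\bN$. We call it the \emph{type} of $\psi$.

\begin{theorem}\label{thm:ann}
Let $\nu\in\Z h_1+\Z h_2$. If $\psi=1+\nu s^{-1}+\cdots$ has type
$\bM$, then the annihilator of $L(\psi)$ in $\W^\nu$ is $I_\bM$. If
$\psi$ lies in no $\X_\bM$, then $L(\psi)$ is a faithful
$\W^\nu$--module.
\end{theorem}

It follows that every nonzero proper quotient of $\W^\nu$ has one of
the sets $\X_\bN$ as its set of highest weights
(Corollary~\ref{cor:quot}). This applies in particular to the
truncations of $\W_{1+\infty}$ by singular vectors.

\subsection*{Relation with earlier work}
The algebra $Y_{0,0,N}$ is the principal $W$-algebra of
$\mathfrak{gl}_N$, for which the classification is well known
\cite{Ar}. Up to a Heisenberg factor, $Y_{0,1,1}$ is the $W_3$-algebra
at $c=-2$, and its modules were classified by W.~Wang \cite{Wang}.
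Similarly, $Y_{0,1,2}$ corresponds to the universal parafermion algebra
of $\mathfrak{sl}_2$, whose Zhu algebra was studied in \cite{ALY}.
Adamovi\'c and Q.~Wang \cite{AW} recently classified its irreducible
highest weight modules at every nonzero level, rational levels included. They use
explicit null fields and the integrality of a polynomial ring over
Zhu's algebra. We know of no earlier classification with three nonzero
labels.

For general $\bN$, the first null vector is expected in weight
$(N_1+1)(N_2+1)(N_3+1)$ \cite{PR}, so explicit calculation is not
practical. Moreover, integrality fails when all labels are nonzero
(Section~\ref{sec:examples}). We show instead that the set of highest
weights of any quotient of $\W^\nu$ is stable under certain moves of
zeros and poles. A combinatorial argument then shows that a Zariski
closed set with this property is governed by the sets $\X_\bN$.

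Several ingredients are known. The construction of $\W^\nu$ is due to
\cite{P1,Lin,GRZ}. The relations of Section~\ref{sec:relations} express
the intertwining property of Miura operators found in
\cite{P2,GR2,GRZ}, and they involve the Calogero--Sutherland
Hamiltonian of \cite{MO}. We include proofs in the form we need. The
link between rational highest weights and finite-dimensional graded
pieces goes back to \cite{KR}; see also \cite{Ts}. Our moves come from
the degenerate fields of \cite{PR}. In the language of \cite{FJMM},
they add an infinite row of boxes to a plane partition, and the
condition for a move is the signature rule from the theory of crystals.

We do not treat rational $\Psi$, and we do not decide whether
$A(Y_\bN)$ is reduced.

\section{Setup}

We use the following conventions.
\begin{itemize}[leftmargin=2em]
\item $\mathbb N=\{0,1,2,\dots\}$ and $\Gamma=\Z h_1+\Z h_2$. We write
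$|\bN|=\sum N_a$ and $h(\bN)=\sum N_ah_a$. Since $h_1$ is irrational,
$h(\bM)=h(\bN)$ if and only if $\bM-\bN\in\Z\delta$.

\item Modules are $\mathbb N$-graded, $M=\bigoplus_{n\ge0}M_n$, with
$M_0\ne0$. For homogeneous $v$ we put $v_n=v_{(n+\wt v-1)}$ and
$o(v)=v_0$. If $M_0=\C w$, then $\langle u\rangle$ is the coefficient
of $w$ in $u\in M$.

\item By \cite{Zhu,FZ}, the map $M\mapsto M_0$ is a bijection between
irreducible $V$--modules and irreducible $A(V)$--modules. For an ideal
$I$, the algebra $A(V/I)$ is the quotient of $A(V)$ by the image of $I$.

\item $F_x$ is the Fock module of $\pi_a$ on which $b_0$ acts by $x$.
The \emph{degree} of a vector of $\pi_\ba$ is its degree as a
polynomial in the variables $b^i_{-n}$.

\item $\cP=1+s^{-1}\C[[s^{-1}]]$, and $\cP_\nu$ is the subset on which
the coefficient of $s^{-1}$ is $\nu$. A subset of $\cP$ is
\emph{closed} if it is the zero set of a family of polynomials in the
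coefficients.

\item A rational function in $\cP$ is identified with its divisor $D$,
where $D(q)$ is the order of vanishing at $q\in\C$. Every divisor of
degree zero occurs. The \emph{edge} of colour $a$ starting at $q$ is
\[
 e_a(q)=\frac{s-q}{s-q-h_a},\qquad\text{with divisor}\qquad
 \epsilon_a(q)=[q]-[q+h_a].
\]
Thus $\X_\bN$ consists of the sums of $N_a$ edges of each colour $a$.
We have $\X_\bN\subset\X_{\bN+\delta}$, because
\begin{equation}\label{eq:triangle}
 e_1(q)\,e_2(q+h_1)\,e_3(q+h_1+h_2)=1 .
\end{equation}

\item $s^{\underline\mu}\in s^\mu\C[[s^{-1}]]$ is the series whose
coefficients are polynomial in $\mu$ and which equals
$s(s-1)\cdots(s-\mu+1)$ for $\mu\in\mathbb N$. Pseudo-differential
operators act on the formal power $z^s$ by
$\partial^\mu z^s=s^{\underline\mu}z^{s-\mu}$. By Vandermonde's
identity, this action respects products.
\end{itemize}

\section{The universal vertex algebra $\W^\nu$}

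In this section we construct $\W^\nu$ and its maps onto the corner
algebras. We start from the theorem of Fateev and Lukyanov \cite{FL}
(see \cite[Section~2]{AM}): the coefficients $U_1,\dots,U_N$ of
\[
 (\partial+b^1)\cdots(\partial+b^N)=\sum_{k=0}^NU_k\partial^{N-k}
\]
freely generate a vertex subalgebra $W_N$ of $\pi_3^{\otimes N}$. It is
the tensor product of a Heisenberg vertex algebra and the principal
$W$-algebra of $\mathfrak{sl}_N$ at shifted level $-h_1/h_2$. The field
$\sum b^i$ has level zero in \cite{AM}. One passes to our normalization
by adding the same independent boson to all the $b^i$, which changes
the generators triangularly.

\begin{proposition}[cf.\ \cite{P1,Lin,GRZ,PR}]\label{prop:W}
For each $\nu\in\C$ there is a conformal vertex algebra $\W^\nu$,
freely generated by fields $U_1,U_2,\dots$ of weights $1,2,\dots$,
whose structure constants in the PBW basis are polynomials in $\nu$.
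Put $U_0=\one$ and $\cL=\sum_{k\ge0}U_k\partial^{\nu-k}$. The following
formulas define vertex algebra homomorphisms.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\W^{\nu+\nu'}\to\W^\nu\otimes\W^{\nu'}$, \
$\cL\mapsto(\cL\otimes\one)(\one\otimes\cL)$.
\item $\sigma:\W^\nu\to\W^\nu$, \
$\cL\mapsto\sum_k(-1)^k\partial^{\nu-k}\circ U_k$. This is an involution.
\item $\W^0\to\C$, \ $\cL\mapsto1$.
\item $\W^{h_a}\to\pi_a$, \ $\cL\mapsto R_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be a word in the modes of the $U_k$. Let $\varepsilon_N(X)$ be
the vacuum component of $X\one$ in $\pi_3^{\otimes N}$, where $N\ge0$
and $U_k=0$ for $k>N$. Splitting off the first boson gives
$U_k=U_k'+\partial U'_{k-1}+b^1U'_{k-1}$. Hence
$\varepsilon_{N+1}(X)-\varepsilon_N(X)$ is a linear combination, with
coefficients independent of $N$, of numbers $\varepsilon_N(X')$ in
which $X'$ has a smaller sum of indices $k$. By induction,
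$\varepsilon_N(X)$ is a polynomial in $N$.

Fix $d$. For $N\ge d$, let
$\rho:\pi_3^{\otimes N}\to\pi_3^{\otimes d}$ set the last $N-d$ bosons
equal to zero. Splitting the Miura operator after its $d$th factor
shows that $\rho(X\one)$ is a fixed linear combination of the numbers
$\varepsilon_{N-d}(X')$. It is therefore polynomial in $N$.

If $X\one$ is a PBW monomial of weight at most $d$, then the top degree
part of $\rho(X\one)$ is the corresponding monomial in the derivatives
of the elementary symmetric polynomials of $b^1,\dots,b^d$. These top
degree parts are linearly independent and do not depend on $N$. So the
matrix of $\rho$ on such monomials is block triangular with constant
injective diagonal blocks, and it has a left inverse which is
polynomial in $N$.

It follows that each structure constant of $W_N$ is a polynomial in $N$
for large $N$. We define $\W^\nu$ by substituting $\nu$ for $N$. Every
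instance of the vertex algebra axioms, and of the compatibility of
(i) and (ii) with products, is a polynomial identity which holds for
large integers. For (ii), use the automorphism $b^i\mapsto-b^{N+1-i}$.
Assertion (iii) holds because $\varepsilon_0(X)=0$ for every nonempty
word $X$.

In $W_N$ we have
\[
 \omega:=\frac1\ell\Bigl(\frac12U_1^2-U_2+\frac{N-1}2\partial U_1\Bigr)
 =\frac1\ell\sum_i\Bigl(\frac12(b^i)^2+
 \Bigl(\frac{N+1}2-i\Bigr)\partial b^i\Bigr).
\]
So the same formula gives a conformal vector of $\W^\nu$. Its central
charge is $c=\nu-\nu(\nu^2-1)/\ell$, and $U_1$ is a primary field of
level $\nu\ell$. We also have in $W_N$
\begin{equation}\label{eq:JL}
 [U_{1(m)},\cL(z)]=\ell\,[\cL(z),z^m]\qquad(m\in\Z),
\end{equation}
since this holds for each factor $\partial+b^i(z)$. Apply
\eqref{eq:JL} to the vacuum and set $z=0$. We obtain, in $W_N$ and
hence in $\W^\nu$,
\begin{equation}\label{eq:JU}
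 U_{1(m)}U_k=\ell\,(\nu-k+m)^{\underline m}\,U_{k-m}\qquad(m\ge1).
\end{equation}

Now let $\nu=h_a$. Then $c=1$, because $\ell=h_1(h_1+1)=h_2(h_2+1)$.
Write $\W^\nu=\pi_a\otimes C$, where $U_1=h_ab$ and $C$ is the
commutant of $U_1$. Counting dimensions gives $C_0=\C$, $C_1=0$ and
$C_2=\C\omega'$, where $\omega'$ is a conformal vector of central
charge zero. By \cite{Li}, $C$ has an invariant bilinear form with
$(\one,\one)=1$. Its radical is a proper ideal containing $\omega'$,
so it equals $C_{>0}$. This gives a homomorphism $\W^\nu\to\pi_a$ with
$U_1\mapsto h_ab$.

The identity $\sum B_kt^k/k!=\exp\bigl(\sum_{m>0}b_{-m}t^m/m\bigr)$
shows that the vectors $\binom{\nu}{k}B_k$ satisfy \eqref{eq:JU}. A
vector of positive weight in $\pi_a$ is determined by its images under
the modes $b_m$, $m\ge1$. By induction on $k$, the image of $U_k$ is
$\binom\nu kB_k$. This proves (iv).
\end{proof}

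For $\nu=h(\bN)$ we obtain a homomorphism $\mu_\ba:\W^\nu\to\pi_\ba$
which sends $\cL$ to $R_{a_1}\cdots R_{a_N}$. Its image is $Y_\bN$.

\section{Highest weight $\W^\nu$--modules and Fock modules}

We first describe the irreducible $\W^\nu$--modules, and then show
that the Fock highest weights determine the kernel of $\mu_\ba$.

\begin{lemma}\label{lem:interp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A(\W^\nu)$ is the polynomial algebra in $[U_1],[U_2],\dots$.
\item Let $X$ be a word in modes, and let $w$ be a highest weight
vector. Then $\langle Xw\rangle$ is a polynomial in $\nu$ and in the
eigenvalues of the $[U_k]$ on $w$.
\item A polynomial in these variables which vanishes on all Fock
modules of $\pi_3^{\otimes N}$, for all large $N$, is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
On the top of $F_{x_1}\otimes\dots\otimes F_{x_N}$, the classes
$[U_1],\dots,[U_N]$ act by polynomials whose leading terms are the
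elementary symmetric polynomials in the $x_i$. They are algebraically
independent, which gives (iii).

Treat $\nu$ as a variable. By strong generation, the ordered monomials
in the $[U_k]$ span Zhu's algebra over $\C[\nu]$. By (iii), they are
linearly independent and the $[U_k]$ commute. Specializing $\nu$ gives
(i). For (ii), use the commutator formula to move positive modes to
the right.
\end{proof}

On any module, define series $\cL_n(s)$ with operator coefficients by
\[
 \cL(z)z^s=\sum_{n\in\Z}\cL_n(s)z^{s-\nu-n},\qquad\text{that is,}\qquad
 \cL_n(s)=\sum_{k\ge0}U_{k,n}\,s^{\underline{\nu-k}} .
\]
For a highest weight vector $w$, write
\[
 \cL_0(s)w=G(s)w,\qquad \psi(s)=G(s)/G(s-1).
\]
The eigenvalues of the $[U_k]$, the coefficients of $G\in s^\nu\cP$ and
the coefficients of $\psi\in\cP_\nu$ are related by invertible
triangular polynomial substitutions. We call $\psi$ the \emph{highest
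weight}, and we denote the corresponding irreducible module by
$L(\psi)$. An irreducible module for a commutative $\C$-algebra of
countable dimension is one-dimensional. So the $L(\psi)$,
$\psi\in\cP_\nu$, are all the irreducible $\W^\nu$--modules.

For $v\in\W^\nu$, let $f_v(\psi)$ be the eigenvalue of $o(v)$ on $w$.
For an ideal $I$, put
\[
 \X(I)=\{\psi\in\cP_\nu\mid I\text{ annihilates }L(\psi)\}
 =\{\psi\in\cP_\nu\mid f_v(\psi)=0\text{ for all }v\in I\}.
\]
This is a closed set.

On the tensor product of a $\W^{\nu'}$--module and a
$\W^{\nu''}$--module, Proposition~\ref{prop:W}(i) gives
\begin{equation}\label{eq:coprod}
 \cL_n(s)=\sum_{m}\cL_{n-m}(s-m-\nu'')\otimes\cL_m(s).
\end{equation}
Highest weights therefore multiply as
$\psi(s)=\psi'(s-\nu'')\psi''(s)$.

Define operators $E_j$, $\bar E_j$ on $F_x$ by
\[
 \sum_{j\ge0}E_jz^{-j}=\exp\Bigl(-\sum_{n>0}\frac{b_n}{n}z^{-n}\Bigr)
 =\Bigl(\sum_{j\ge0}\bar E_jz^{-j}\Bigr)^{-1}.
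\]
Only the modes $b_n$ with $n\ge0$ contribute to $\langle R_a(z)u\rangle$.
The formula $R_a=e^{-\phi}\partial^{h_a}e^{\phi}$ then gives
\begin{equation}\label{eq:fock}
 \langle\cL_m(s)u\rangle=\sum_{j=0}^m(s+x-j)^{\underline{h_a}}\,
 \langle\bar E_{m-j}E_ju\rangle\qquad(u\in F_x,\ m\ge0).
\end{equation}
Thus $F_x$ has $G(s)=(s+x)^{\underline{h_a}}$ and $\psi=e_a(-x)$. Hence
the highest weights of the Fock modules of $\pi_\ba$ form the set
$\X_\bN$, and $\X_\bN\subset\X(\ker\mu_\ba)$.

Twisting by $\sigma$ replaces $\psi(s)$ by $1/\psi(\nu-s)$. This is
immediate for the Fock modules of $\pi_3^{\otimes N}$, and it follows
in general from Lemma~\ref{lem:interp}.

\begin{lemma}\label{lem:faithful}
Let $\nu=h(\bN)$ and $N=|\bN|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The PBW monomials in $U_1,\dots,U_N$ have linearly independent
images under $\mu_\ba$.
\item If $I$ is an ideal of $\W^\nu$ with $\X_\bN\subset\X(I)$, then
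$\mu_\ba(I)=0$. In particular, $I_\bN:=\ker\mu_\ba$ depends only on
$\bN$, and $I_{\bN+\delta}\subset I_\bN$.
\item If $h(\bM)=\nu$ and $I_\bN\subset I_\bM$, then $|\bM|\le|\bN|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The top degree part of $\mu_\ba(U_k)$ is $P_k(b^1,\dots,b^N)$, where
$\sum P_kt^k=\prod_i(1+tb^i)^{h_{a_i}}$. The determinant of the matrix
$(\partial P_k/\partial b^i)_{1\le i,k\le N}$ is a nonzero multiple of
the Vandermonde determinant. Hence the $\partial^jP_k$ with $k\le N$
and $j\ge0$ are algebraically independent. This proves (i).

Suppose that $\mu_\ba(I)\ne0$. Choose a nonzero $v\in\mu_\ba(I)$,
homogeneous in weight, with $\wt v-\deg v$ minimal. Let $\bar v$ be its
top degree part. Suppose that the largest $n$ for which some $b^i_{-n}$
occurs in $\bar v$ satisfies $n\ge2$. By Wick's theorem, $U_{k(n)}v$
has degree at most $\deg v+k-2$, and its component of that degree is
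\[
 \sum_i\frac{\partial P_k}{\partial b^i}\cdot b^i_n\bar v .
\]
This is nonzero for some $k\le N$. For that $k$, weight minus degree
has dropped by $n-1$, a contradiction.

So $\bar v$ is a polynomial $P$ in the $b^i_{-1}$ alone. Then $o(v)$
acts on the top of $F_{x_1}\otimes\dots\otimes F_{x_N}$ by a polynomial
with leading term $P(x)\ne0$. This contradicts $\X_\bN\subset\X(I)$
and proves (ii).

In (iii), $Y_\bM$ is a quotient of $Y_\bN\subset\pi_\ba$. By (i),
comparison of characters gives
\[
 \prod_{k=1}^{|\bM|}\prod_{n\ge k}(1-t^n)^{-1}\le
 \prod_{n\ge1}(1-t^n)^{-|\bN|}\qquad(0<t<1).
\]
If $|\bM|>|\bN|$, then $\prod_{n\ge1}(1-t^n)^{-1}$ is bounded on
$(0,1)$ by a rational function. This fails as $t\to1$.
\end{proof}

\section{Two commutation relations}\label{sec:relations}

In this section we derive the only relations in $\W^\nu$ that are
needed below. Write $\cL_n(s)=\sum_{k\ge0}T_{k,n}s^{\nu-k}$, and put
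$J_n=T_{1,n}$. For $n\ne0$, the operators $T_{1,n},\dots,T_{k,n}$ span
the same space as $U_{1,n},\dots,U_{k,n}$. Define an operator $H$ of
degree zero by
\[
 \ell H=T_{3,0}-\sum_{n\in\Z}{:}J_{-n}T_{2,n}{:}
 +\frac13\sum_{i+j+k=0}{:}J_iJ_jJ_k{:}-\sum_{n>0}nJ_{-n}J_n .
\]
Here normal ordering puts $J_m$ on the right if $m>0$, and on the left
otherwise.

\begin{lemma}\label{lem:relations}
In every $L(\psi)$, for all $m,n\in\Z$, we have
\begin{align}
 [J_m,\cL_n(s)]&=\ell\bigl(\cL_{n+m}(s+m)-\cL_{n+m}(s)\bigr),
 \label{eq:R1}\\
 [H,\cL_n(s)]&=n(2s-n)\cL_n(s)
 +2\sum_{r>0}r\bigl(J_{-r}\cL_{n+r}(s)-\cL_{n-r}(s-r)J_r\bigr).
 \label{eq:R2}
\end{align}
\end{lemma}

\begin{proof}
An operator $Z$ on $L(\psi)$ vanishes if $\langle XZX'w\rangle=0$ for
all words $X,X'$. By Lemma~\ref{lem:interp}, it is therefore enough to
check the relations on Fock modules of $\pi_3^{\otimes N}$. There
\eqref{eq:R1} is a restatement of \eqref{eq:JL}.

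Put $\theta=z\partial_z$ and $\beta_i=zb^i(z)-(N-i)$, and let a prime
denote the derivative of a series by $\theta$. Then
\[
 K:=z^N\cL(z)=(\theta+\beta_1)\cdots(\theta+\beta_N)
 =\sum_kT_k\theta^{N-k},\qquad T_k=\sum_nT_{k,n}z^{-n}.
\]
Let $\sigma_k$ be the elementary symmetric polynomials in the
$\beta_i$. We have $T_1=\sigma_1$ and
\begin{align*}
 T_2&=\sigma_2+\sum_i(i-1)\beta_i',\\
 T_3&=\sigma_3+\sum_{i<j}\bigl((i-1)\beta_i'\beta_j+(j-2)\beta_i\beta_j'\bigr)
 +\sum_i\binom{i-1}2\beta_i'' .
\end{align*}
Hence the constant term of ${:}T_3-T_1T_2+\frac13T_1^3{:}$ equals that
of $\frac13\sum_i{:}\beta_i^3{:}+\sum_{i<j}\beta_i'\beta_j$. Denoting
constant terms by a subscript $0$, we get
\begin{equation}\label{eq:H}
 \ell H=\sum_i\Bigl(\frac13({:}\beta_i^3{:})_0-\sum_{r>0}r\,b^i_{-r}b^i_r\Bigr)
 -2\sum_{i<j}\sum_{r>0}r\,b^j_{-r}b^i_r .
\end{equation}
Put $A=\sum_{r>0}rJ_{-r}z^r$ and $B=\sum_{r>0}rJ_rz^{-r}$. Relation
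\eqref{eq:R2} is obtained by applying to $z^s$ the identity
\begin{equation}\label{eq:HK}
 [H+\theta^2,K]=2AK-2KB .
\end{equation}
We prove \eqref{eq:HK} by induction on $N$, with $H$ given by
\eqref{eq:H} and with arbitrary constant terms in the $\beta_i$.

For $N=1$ we have $\beta'=A-B$, and \eqref{eq:HK} is the sum of
\[
 [H,\beta]=2A\beta-2\beta B-A'-B',\qquad
 [\theta^2,\beta]=2(A-B)\theta+A'-B'.
\]
For $N>1$, write $K=K_1K_2$, and index the objects attached to the two
factors by $1$ and $2$. By \eqref{eq:H}, $H=H_1+H_2+C$ with
$C=-\frac2\ell\sum_{r>0}rJ_{2,-r}J_{1,r}$. Relation \eqref{eq:JL} gives
\[
 [C,K_1K_2]=2[A_2,K_1]K_2+2K_1[B_1,K_2].
\]
By induction,
\[
 [H_1+H_2+\theta^2,K_1K_2]
 =2(A_1K_1-K_1B_1)K_2+2K_1(A_2K_2-K_2B_2).
\]
The sum of the right-hand sides is $2(A_1+A_2)K-2K(B_1+B_2)$.
\end{proof}

We shall use the standard consequence of strong generation that, for
$M=L(\psi)$ and $n>0$,
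\begin{equation}\label{eq:span}
 M_n=\sum_{k\ge1,\ m\ge1}T_{k,-m}M_{n-m}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $M=L(\psi)$ and $u\in M_n$. Then
\[
 \langle\cL_n(s)u\rangle\in\sum_{j=0}^n\C[s]\,G(s-j).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $S\subset M_n$
be the subspace of vectors with the stated property. By \eqref{eq:R1}
and induction, $J_{-m}M_{n-m}\subset S$ for $m\ge1$. If $Hw=\eta w$,
then \eqref{eq:R2} gives
\[
 \langle\cL_n(s)Hu\rangle=\bigl(\eta-n(2s-n)\bigr)\langle\cL_n(s)u\rangle
 +2\sum_{r=1}^nr\,\langle\cL_{n-r}(s-r)J_ru\rangle .
\]
Hence $HS\subset S$.

We now show by induction on $k$ that $T_{k,-m}M_{n-m}\subset S$ for all
$m\ge1$. This is known for $k=1$. Take the coefficient of $s^{\nu-k}$
in \eqref{eq:R2} for $\cL_{-m}$. It expresses $2mT_{k+1,-m}$ as a
linear combination of
\[
 T_{k,-m},\quad HT_{k,-m},\quad T_{k,-m}H,\quad J_{-r}T_{k,r-m},\quad
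 T_{j,-m-r}J_r\qquad(r\ge1,\ 1\le j\le k).
\]
Each of these operators maps $M_{n-m}$ into $S$. By \eqref{eq:span},
$S=M_n$.
\end{proof}

\section{Highest weights which are not rational functions}

We show that a single non-rational highest weight forces $\X(I)$ to be
very large.

\begin{proposition}\label{prop:irrational}
Let $I$ be an ideal of $\W^\nu$, and suppose that $\psi\in\X(I)$ is not
a rational function. Then $\X(I)$ contains every element of $\cP_\nu$
which has the same coefficient of $s^{-2}$ as $\psi$.
\end{proposition}

\begin{proof}
Let $M=L(\psi)$, $Hw=\eta w$ and $e=J_{-1}w$. Define an operator $X$ on
$M_1$ by $H=\eta-1-2X$. Relation \eqref{eq:R2}, for $n=-1$ on $w$ and
for $n=1$ on $M_1$, gives
\begin{equation}\label{eq:levelone}
 \cL_{-1}(s)w=G(s)(s-X)^{-1}e,\qquad
 \cL_1(s)|_{M_1}=G(s-1)J_1(s-1-X)^{-1}.
\end{equation}
By \eqref{eq:span}, $M_1=\C[X]e$. By \eqref{eq:R1} and
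\eqref{eq:levelone},
\begin{equation}\label{eq:resolvent}
 \langle J_1(s-X)^{-1}e\rangle=\ell\bigl(\psi(s+1)-1\bigr).
\end{equation}
Since $\psi$ is not rational, $M_1$ is infinite-dimensional. It is
therefore a free $\C[X]$--module of rank one.

Put $Q=(s-1-X)^{-1}$, and let $P=J_{-1}J_1|_{M_1}$, an operator of rank
at most one. By \eqref{eq:R2} for $n=0$ and by \eqref{eq:levelone}, we
have on $M_1$
\[
 [X,\cL_0(s)]=G(s-1)(QP-PQ)=[X,\,G(s-1)QPQ].
\]
So $\cL_0(s)-G(s-1)QPQ$ commutes with $X$, and it is determined by its
value on $e$. Relations \eqref{eq:R1}, \eqref{eq:levelone} and
\eqref{eq:resolvent} give
\begin{align*}
 \cL_0(s)e&=G(s)e+\ell G(s)(s-X)^{-1}e-\ell G(s-1)Qe,\\
 G(s-1)QPQe&=\ell\bigl(G(s)-G(s-1)\bigr)Qe .
\end{align*}
Consequently,
\begin{equation}\label{eq:L0}
 \cL_0(s)|_{M_1}=G(s)\gamma(s-X)+G(s-1)QPQ,\qquad
 \gamma(y)=1-\frac{\ell}{y(y-1)} .
\end{equation}
Each coefficient of the last summand has finite rank.

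For Zhu's products $*$ and $\circ$, the Borcherds identity gives
\[
 o(u*v)=\sum_{j\ge0}u_{-j}v_j+\sum_{j>0}v_{-j}u_j,\qquad
 o(u\circ v)=\sum_{j>0}j\,(u_{-j}v_j-v_{-j}u_j).
\]
On $M_1$, the terms with $j>0$ vanish or factor through $M_0=\C w$. So
$v\mapsto o(v)|_{M_1}$ induces a homomorphism from $A(\W^\nu/I)$ to the
quotient of $\operatorname{End}M_1$ by the operators of finite rank.
The algebra $\C[X]$ embeds in this quotient, and by \eqref{eq:L0} it
contains the image. Setting $X=t\in\C$, we obtain a character of
$A(\W^\nu/I)$ with series $G(s)\gamma(s-t)$.

The new highest weight is again not rational, so the argument can be
repeated. Thus the highest weight with series
$G(s)\prod_{i=1}^n\gamma(s-t_i)$ belongs to $\X(I)$ for all $n$ and all
$t_i\in\C$. Now
\[
 \log\gamma(s-t)=\sum_{k\ge2}c_k(t)s^{-k},\qquad
 c_k(t)=-(k-1)\ell\,t^{k-2}+\text{lower terms}.
\]
For $n\ge d$, the polynomials $\sum_ic_k(t_i)$ with $3\le k\le d$ are
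algebraically independent. The sum $\sum_ic_2(t_i)=-n\ell$ takes
infinitely many values as $n$ varies. So these series are dense among
the elements of $s^\nu\cP$ with the same coefficient of $s^{\nu-1}$ as
$G$. Since $\X(I)$ is closed, the assertion follows.
\end{proof}

\section{A translation principle}

We now turn to rational highest weights. For $q\in\C$, put
\begin{equation}\label{eq:tau}
\begin{aligned}
 \tau_q&=[q]+[q-1]-[q+h_1]-[q+h_2]\\
 &=\epsilon_1(q)-\epsilon_1(q+h_2)=\epsilon_2(q)-\epsilon_2(q+h_1).
\end{aligned}
\end{equation}

\begin{definition}
A point $q$ is an \emph{exposed zero} of a divisor $D$ if
$\sum_{j=0}^rD(q+j)>0$ for all $r\ge0$. A point $p$ is an \emph{exposed
pole} if $\sum_{j=0}^rD(p-j)<0$ for all $r\ge0$. A set $\X\subset\cP$
is \emph{stable} if every divisor $D\in\X$ satisfies:
\begin{enumerate}[label=(\Alph*),leftmargin=3em]
\item if $q$ is an exposed zero of $D$, then $D-\tau_q\in\X$;
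\item if $q-1$ is an exposed pole of $D$, then $D+\tau_q\in\X$.
\end{enumerate}
\end{definition}

For any $c\in\C$, the \emph{reflection} $\psi(s)\mapsto1/\psi(c-s)$
sends $D$ to the divisor $q\mapsto-D(c-q)$. It sends edges to edges of
the same colour, and it sends $\tau_q$ to $-\tau_{c-q+1}$. Hence it
interchanges (A) and (B).

\begin{proposition}\label{prop:translation}
For every ideal $I$ of $\W^\nu$, the set $\X(I)$ is stable.
\end{proposition}

\begin{proof}
The set $\X(\sigma I)$ is a reflection of $\X(I)$. It is therefore
enough to prove (A) for all ideals. Let $\psi\in\X(I)$ be rational with
divisor $D$, and let $q$ be an exposed zero. Write
$\psi=\psi_1\psi_2$ with $\psi_1=e_1(q)$, and put
$\tilde\psi=e_1(q+h_2)\psi_2$. We must show that $\tilde\psi\in\X(I)$.

Let $M'$ be the irreducible $\W^{\nu-h_1}$--module with highest weight
$\psi_2(s+h_1)$. The homomorphism
$\W^\nu\to\W^{\nu-h_1}\otimes\pi_1$ makes
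\[
 M=M'\otimes F_{-q},\qquad \tilde M=M'\otimes F_{-q-h_2}
\]
into $\W^\nu$--modules. Their top vectors $w$ and $\tilde w$ have
highest weights $\psi$ and $\tilde\psi$. Let $\mathcal R$ be the maximal
proper graded submodule of $\W^\nu w\subset M$. Then $\mathcal R_0=0$
and $\W^\nu w/\mathcal R\cong L(\psi)$.

We claim that
\begin{equation}\label{eq:claim}
 \langle(1\otimes E_n)u\rangle=0\qquad\text{for all }u\in\mathcal R_n .
\end{equation}
For such $u$ we have $\langle\cL_n(s)u\rangle=0$. Let $G_1$ and $G_2$
be the series attached to $\psi_1$ and $\psi_2$. Expand
$\langle\cL_n(s)u\rangle$ by \eqref{eq:coprod}, using \eqref{eq:fock}
for the Fock factor and Lemma~\ref{lem:shift} for $M'$. The term of
index $m$ in \eqref{eq:coprod} involves only $G_1(s-j)$ with $j\le m$
and $G_2(s-i)$ with $m\le i\le n$. Hence
\[
 0=\langle(1\otimes E_n)u\rangle\,G_1(s-n)G_2(s-n)
 +\sum_{0\le j<n}\ \sum_{j\le i\le n}p_{ij}(s)\,G_1(s-j)G_2(s-i)
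\]
for some polynomials $p_{ij}$. Divide by $G_1(s-n)G_2(s-n)$, and put
$t=s-n+1$. The result is an identity of rational functions, in which
$p_{ij}$ is multiplied by
\[
 \prod_{r=0}^{n-j-1}\psi_1(t+r)\cdot\prod_{r=0}^{n-i-1}\psi_2(t+r).
\]
The first product has a simple zero at $t=q$, because $j<n$ and
$h_1\notin\Z$. The second product is empty, or its order at $t=q$ is
$\sum_{r=0}^{n-i-1}D(q+r)-1\ge0$. Setting $t=q$ proves
\eqref{eq:claim}.

Let $S:F_{-q}\to F_{-q-h_2}$ be the linear isomorphism which matches
the top vectors and commutes with $b_n$ for $n\ne0$. Consider the
vertex operator
\[
 \Phi(z)=1\otimes S\exp\Bigl(\sum_{n>0}\frac{b_{-n}}nz^n\Bigr)
 \exp\Bigl(-\sum_{n>0}\frac{b_n}nz^{-n}\Bigr):M\to\tilde M((z)).
\]
The level of $b$ is $\ell/h_1=-h_2$, so
$[b_m,\Phi(z)]=-h_2z^m\Phi(z)$ for all $m\in\Z$. By Dong's lemma,
$\Phi(z)$ is local with all fields of $\W^{\nu-h_1}\otimes\pi_1$. By
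\eqref{eq:claim}, $\langle\Phi(z)u\rangle=0$ for all $u\in\mathcal R$.

Let $v\in I$ be homogeneous. Since $I$ annihilates $L(\psi)$, all
coefficients of $Y(v,y)w$ lie in $\mathcal R$. For large $k$, locality
gives
\[
 (y-z)^k\langle Y(v,y)\Phi(z)w\rangle
 =(y-z)^k\langle\Phi(z)Y(v,y)w\rangle=0 .
\]
Now $\Phi(z)w$ is a power series in $z$ with constant term $\tilde w$.
Setting $z=0$, we obtain $f_v(\tilde\psi)=0$.
\end{proof}

\section{Closed stable sets}

This section is combinatorial. Its aim is
Proposition~\ref{prop:comb}.

\begin{lemma}\label{lem:XN}
Each set $\X_\bN$ is stable.
\end{lemma}

\begin{proof}
Since $\X_\bN$ is invariant under reflection, it suffices to check
(A). Write $D\in\X_\bN$ as a sum of edges, and let $q$ be an exposed
zero. Let $r\ge0$ be minimal such that none of the edges of colour $3$
starts at $q+r$. Since $\sum_{j=0}^rD(q+j)>0$, some edge leaves the set
$\{q,\dots,q+r\}$. It cannot have colour $3$, so it is
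$\epsilon_a(q+j)$ with $a\in\{1,2\}$ and $j\le r$. We have
\[
 \sum_{i=0}^{j-1}\epsilon_3(q+i)+\epsilon_a(q+j)
 =\epsilon_a(q)+\sum_{i=0}^{j-1}\epsilon_3(q+h_a+i).
\]
So we may assume that $\epsilon_a(q)$ is one of the edges. By
\eqref{eq:tau}, subtracting $\tau_q$ replaces it by another edge of the
same colour.
\end{proof}

The next lemma separates one edge from a divisor and moves it
arbitrarily far.

\begin{lemma}\label{lem:peel}
Let $D$ be a divisor of degree zero which is not a (possibly empty) sum
of edges of colour $3$. There are a divisor $D^\flat$ of degree zero, a
colour $a\in\{1,2\}$ and an infinite set $Z\subset\C$ such that, for
every stable set $\X$ and every $q\in Z$,
\[
 D\in\X\quad\Longleftrightarrow\quad D^\flat+\epsilon_a(q)\in\X .
\]
\end{lemma}

\begin{proof}
Put $S(q)=\sum_{j\ge0}D(q+j)$. Call a class $c\in\C/\Z$
\emph{balanced} if the restriction $D|_c$ is a sum of edges of colour
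$3$. Equivalently, $D|_c$ has degree zero and $S\le0$ on $c$. The set
of unbalanced classes is finite and nonempty, and $h_2$ has infinite
order in $\C/\Z$. So there is an unbalanced class $c$ such that
$c+nh_2$ is balanced for all $n\ge1$.

We may assume that $S$ takes a positive value on $c$. Indeed, otherwise
$D|_c$ has negative degree. We then reflect $D$ and interchange the
colours $1$ and $2$, noting that $-h_2\equiv h_1\pmod\Z$. The statement
is invariant under these operations, and the new $D|_c$ has positive
degree.

Let $q_1$ be the rightmost point of $c$ at which $S|_c$ attains its
maximum, and put $D_1=D-\tau_{q_1}$. For every $r\ge0$,
\begin{align*}
 \sum_{j=0}^rD(q_1+j)&=S(q_1)-S(q_1+r+1)>0,\\
 \sum_{j=0}^rD_1(q_1-1-j)&=S(q_1-1-r)-S(q_1)-1<0 .
\end{align*}
So $q_1$ is an exposed zero of $D$, and $q_1-1$ is an exposed pole of
$D_1$. Hence a stable set contains $D$ if and only if it contains
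$D_1$.

On the class $c+h_2$, the divisor $D_1$ equals $D+[q_1+h_2]$ and has
degree one. We can therefore repeat the step with $D_1$ and $c+h_2$.
Continuing, we obtain $D_n=D_{n-1}-\tau_{q_n}$ with
$q_n\in c+(n-1)h_2$. A stable set contains $D_n$ if and only if it
contains $D$, and $D_n$ equals $D+[q_n+h_2]$ on the class $c+nh_2$.

For large $n$, the divisor $D$ vanishes on $c+nh_2$, and so
$q_{n+1}=q_n+h_2$. By \eqref{eq:tau}, the divisor
$D^\flat=D_n-\epsilon_1(q_{n+1})$ is then independent of $n$. Take
$a=1$, and let $Z$ be the set of these points $q_{n+1}$.
\end{proof}

For a closed set $\X\subset\cP$ and a colour $a$, put
\[
 \X^{(a)}=\{\psi\in\cP\mid\psi\,e_a(q)\in\X\text{ for all }q\in\C\}.
\]
This set is closed, and the operations for different colours commute.
The coefficients of $e_a(q)$ are polynomials in $q$. Hence
$\psi\in\X^{(a)}$ as soon as $\psi\,e_a(q)\in\X$ for infinitely many
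$q$. If $\X$ is also stable, then so is $\X^{(a)}$. Indeed, an exposed
zero or pole of $D$ remains exposed in $D+\epsilon_a(q)$ for all $q$
outside a countable set.

\begin{lemma}\label{lem:three}
Let $\cZ$ be closed and stable, and let $a\in\{1,2\}$. If $\cZ^{(a)}$
contains one element of $\X_{(0,0,m)}$, then it contains all of
$\X_{(0,0,m)}$.
\end{lemma}

\begin{proof}
By symmetry, let $a=1$. We use induction on $m$, the case $m=0$ being
trivial. Write the given element as $D'+\epsilon_3(p)$, where $D'$ is a
sum of $m-1$ edges of colour $3$. Since $h_1$ and $h_2$ are linearly
independent over $\mathbb Q$, we may choose $p$ so that no edge of $D'$
starts at a point $p+ih_1+jh_2$ with $i,j\ge1$. Put $p_k=p+kh_1$ and
$D_k=D'+\epsilon_3(p_k)$.

Suppose that $D_k\in\cZ^{(1)}$ for some $k\ge0$. Then $\cZ$ contains
\[
 D_k+\epsilon_1(p_k+1)=D_{k+1}+\epsilon_1(p_k).
\]
Let $q=p_k+jh_2$ with $j\ge0$. No edge of $D_{k+1}$ starts at
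$q-1=p+(k+1)h_1+(j+1)h_2$. So each edge of $D_{k+1}$ contributes a
nonnegative amount to every sum over $q,\dots,q+r$. Hence $q$ is an
exposed zero of $D_{k+1}+\epsilon_1(q)$. By (A) and induction on $j$,
all these divisors belong to $\cZ$. Thus $D_{k+1}\in\cZ^{(1)}$.

It follows that $D_k\in\cZ^{(1)}$ for all $k\ge0$, and so
$D'\in(\cZ^{(3)})^{(1)}$. The induction hypothesis, applied to
$\cZ^{(3)}$, completes the proof.
\end{proof}

\begin{proposition}\label{prop:comb}
Let $\X\subsetneq\cP_\nu$ be closed and stable, and let $\psi\in\X$ be
rational. Then $\psi\in\X_\bM$ for some $\bM$ such that either
$M_1=M_2=0$ or $\X_\bM\subset\X$.
\end{proposition}

\begin{proof}
Starting from $\psi_0=\psi$, apply Lemma~\ref{lem:peel} for as long as
possible. We obtain colours $a_1,a_2,\ldots\in\{1,2\}$ and rational
functions $\psi_n=\psi_{n-1}^\flat\in\X^{(a_1)\cdots(a_n)}$. This means
that
\begin{equation}\label{eq:family}
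 \psi_n\,e_{a_1}(q_1)\cdots e_{a_n}(q_n)\in\X
 \qquad\text{for all }q_1,\dots,q_n\in\C .
\end{equation}
Up to an additive constant, the coefficient of $s^{-k}$ in the
logarithm of \eqref{eq:family} is a polynomial with leading term
$\sum_ih_{a_i}q_i^{k-1}$. For $2\le k\le n+1$ these polynomials are
algebraically independent. If the process did not stop, $\X$ would be
dense in $\cP_\nu$, contrary to our assumption.

So some $\psi_n$ belongs to $\X_{(0,0,M_3)}$ for some $M_3\ge0$. For
$a=1,2$, let $M_a$ be the number of times that $a$ occurs among
$a_1,\dots,a_n$. By Lemma~\ref{lem:XN}, the equivalence in
Lemma~\ref{lem:peel} applies to each set $\X_\bN$. Hence
$\psi_i\in\X_\bN$ implies $\psi_{i-1}\in\X_{\bN'}$, where $\bN'$ is
obtained by increasing $N_{a_i}$ by one. Descending from $i=n$, we get
$\psi\in\X_\bM$.

If $n=0$, then $M_1=M_2=0$. If $n\ge1$, apply Lemma~\ref{lem:three} to
$\cZ=\X^{(a_1)\cdots(a_{n-1})}$. It shows that \eqref{eq:family}
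remains true when $\psi_n$ is replaced by any element of
$\X_{(0,0,M_3)}$. Thus $\X_\bM\subset\X$.
\end{proof}

\section{Classification of irreducible $Y_\bN$--modules}

We combine the results of the last three sections.

\begin{proposition}\label{prop:key}
Let $I$ be an ideal of $\W^\nu$ with $\X(I)\ne\cP_\nu$, and let
$\psi\in\X(I)$. Then $\psi\in\X_\bM$ for some $\bM$ with $h(\bM)=\nu$
such that either $M_1=M_2=0$ or $I\subset I_\bM$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:translation}, the closed set $\X(I)$ is
stable. If $\psi$ is rational, the assertion follows from
Proposition~\ref{prop:comb} and Lemma~\ref{lem:faithful}(ii).

Suppose that $\psi$ is not rational, and let $\kappa$ be its
coefficient of $s^{-2}$. By Proposition~\ref{prop:irrational}, $\X(I)$
contains $1+\nu s^{-1}+\kappa s^{-2}+cs^{-3}$ for every $c\in\C$. For
$c$ outside a countable set, this function has a pole at $0$ and no
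zero in $\Gamma$. A sum of edges has degree zero on $\Gamma$, so this
function lies in no $\X_\bM$. This contradicts the rational case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu=h(\bN)$. We know that $\X_\bN\subset\X(I_\bN)$, and we must
prove equality. If $\X(I_\bN)$ were all of $\cP_\nu$, then
Lemma~\ref{lem:faithful}(ii) would give $I_\bN\subset I_{\bN+\delta}$,
contrary to Lemma~\ref{lem:faithful}(iii). So
Proposition~\ref{prop:key} applies to $I=I_\bN$.

Let $\psi\in\X(I_\bN)$, and take $\bM$ as in that proposition. Then
$\bM=\bN-k\delta$ for some $k\in\Z$. If $M_1=0$, then $k=N_1\ge0$.
Otherwise $I_\bN\subset I_\bM$, and Lemma~\ref{lem:faithful}(iii) again
gives $k\ge0$. Hence $\psi\in\X_\bM\subset\X_\bN$.

Finally, for $\psi\in\X_\bN$, the module $L(\psi)$ is the irreducible
quotient of the submodule generated by the top vector of a Fock module.
\end{proof}

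\begin{proof}[Proof of Theorem~\ref{thm:zhu}]
By Lemma~\ref{lem:interp}, $A=A(Y_\bN)$ is commutative and is generated
by the coefficients of $\log\psi$. Its action on the top vectors of the
Fock modules therefore defines a surjection $A\to\Lambda_\bN$. By
Theorem~\ref{thm:main}, every character of $A$ is the composite of this
map with an evaluation. This gives the assertion about the characters
of $\Lambda_\bN$.

If $f\in A$ is not nilpotent, then $A[f^{-1}]$ is a nonzero algebra of
countable dimension, and so it has a character. Hence $f$ is not in the
kernel of $A\to\Lambda_\bN$. Since $\Lambda_\bN$ is reduced, this
kernel is the nilradical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Let $I$ be the annihilator of $L(\psi)$. Suppose first that $\psi$ lies
in no $\X_\bM$. Then $\X(I)=\cP_\nu$ by Proposition~\ref{prop:key}. So
$I\subset I_\bM$ whenever $h(\bM)=\nu$. By
Lemma~\ref{lem:faithful}(i), these ideals have zero intersection.

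Now let $\psi$ have type $\bM$. Then $I_\bM\subset I$. In particular,
$\X(I)\subset\X_\bM\ne\cP_\nu$. Proposition~\ref{prop:key} gives
$\psi\in\X_{\bM'}$ with $\bM'\in\bM+\mathbb N\delta$, and there are two
cases. If $I\subset I_{\bM'}$, then $I\subset I_\bM$, as required. If
$M_1'=M_2'=0$, then $\bM=\bM'$ and $Y_\bM=W_{M_3}$. A principal
$W$-algebra is simple at every irrational level \cite{Ar}, so again
$I=I_\bM$.
\end{proof}

\begin{corollary}\label{cor:quot}
Let $\nu\in\Gamma$, and let $I$ be a nonzero proper ideal of $\W^\nu$.
There is a largest $\bN$ with $h(\bN)=\nu$ and $I\subset I_\bN$. The
irreducible $\W^\nu/I$--modules are exactly the $L(\psi)$ with
$\psi\in\X_\bN$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ann}, the annihilator of any irreducible
$\W^\nu/I$--module is an ideal $I_\bM$ containing $I$, where $\bM$ is
the type of its highest weight. Such modules exist because $I$ is
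proper. The ideals $I_\bM$ form a decreasing chain with zero
intersection, so a largest $\bN$ exists. Hence
$\X(I)\subset\X_\bN=\X(I_\bN)\subset\X(I)$.
\end{proof}

\section{Examples}\label{sec:examples}

We describe two features of the case of three nonzero labels.

\subsection{The algebra $Y_{1,1,1}$}
Here $\nu=0$, and the irreducible modules have the highest weights
\[
 \psi(s)=\frac{(s-q_1)(s-q_2)(s-q_3)}
 {(s-q_1-h_1)(s-q_2-h_2)(s-q_3-h_3)} .
\]
The module $L(1)$ is one-dimensional. By Theorem~\ref{thm:ann}, every
other irreducible $Y_{1,1,1}$--module is faithful.

By \eqref{eq:triangle}, a whole line in $\C^3$ is mapped to $\psi=1$.
The same identity produces infinite fibres whenever $N_1N_2N_3\ne0$. In
these cases $\C[q_1,\dots,q_N]$ is not integral over $\Lambda_\bN$,
although Theorem~\ref{thm:zhu} shows that every maximal ideal of
$\Lambda_\bN$ lifts.

\subsection{Highest weights of degree two}
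The degree of the rational function $\psi$ does not bound its type. For
$n\ge1$ and $q\notin\Gamma$, let
\[
 \psi(s)=\frac{s\,(s-q-nh_1)}{(s-nh_1)(s-q)} .
\]
In any decomposition of its divisor into edges, the numbers $h_a$ of
the edges in $\Gamma$ add up to $nh_1$. Those of the edges in
$q+\Gamma$ add up to $-nh_1=nh_2+nh_3$. So there are at least $n$ edges
of each colour, and two paths of edges attain this bound. Thus $\psi$
has type $(n,n,n)$. It follows that $L(\psi)$ is a faithful
$Y_{n,n,n}$--module and is not a $Y_{n-1,n-1,n-1}$--module.

\end{document}
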